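\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\area}{area}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the inhomogeneous Khintchine Theorem\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Hauke-Treuer and Ram\'irez recently removed the monotonicity
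hypothesis from the two-dimensional inhomogeneous Khintchine Theorem. We
give a short proof of their result, valid for every shift and every
approximating function. Its divergence part needs nothing beyond Pick's
formula and the Cauchy--Schwarz inequality. The same argument gives an
almost sure asymptotic formula for the number of solutions.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

Fix a target $\bgamma=(\gamma_1,\gamma_2)\in\RR^2$. This note is about how
closely the multiples $q\balpha$ of a typical $\balpha\in\RR^2$ approach
$\bgamma$ modulo $\ZZ^2$. Write $|\cdot|$ for the maximum norm and
$\lambda$ for Lebesgue measure, and for $\psi:\NN\to[0,\infty)$ put
\[
W^{\bgamma}(\psi)=\bigl\{\balpha\in[0,1]^2:\ |q\balpha-\bu-\bgamma|<\psi(q)
\text{ for infinitely many }(\bu,q)\in\ZZ^2\times\NN\bigr\}.
\]
Our purpose is to give a short, self-contained proof of the following
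result.

\begin{theorem}[Allen, Hauke-Treuer and Ram\'irez \cite{AHR}]\label{thm:main}
For every $\bgamma\in\RR^2$ and every $\psi:\NN\to[0,\infty)$, the set
$W^{\bgamma}(\psi)$ has measure $0$ if $\sum_q\psi(q)^2$ converges, and
measure $1$ if it diverges.
\end{theorem}

For monotonic $\psi$, the corresponding statement in any dimension goes
back to Khintchine \cite[1926]{Khintchine} when the shift is zero, and to
Sz\"usz \cite[1958]{Szusz} and Schmidt \cite[1964]{Schmidt64} in general.
In dimension one it fails without monotonicity, whatever the shift
\cite{DS,Ramirez}. Gallagher \cite[1965]{Gallagher} dispensed with
monotonicity for the zero shift in all higher dimensions, and from
dimension three onward this can be done for every shift
\cite{Ennola,Yu}. The planar case was conjectured by Allen and Ram\'irez
\cite[2023]{AR}. Kim proved it for rational shifts \cite{Kim1} and for
polynomially decaying $\psi$ \cite{Kim2}, and the full statement followed
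in \cite[2026]{AHR}.

The proof in \cite{AHR} switches between two families of rational
approximations to $\bgamma$, estimates Bohr sets in five regimes, and sums
the overlaps in three cases after dyadic decompositions in five variables.
It quotes \cite{Kim1} for rational shifts, and it reaches full measure
through an equidistribution lemma and a criterion from \cite{BHV}.

More recently, Tan and Zhou \cite{TZ} proved the inhomogeneous
multiplicative analogue of Theorem~\ref{thm:main}, building on the
homogeneous result of Hauke-Treuer and Ram\'irez \cite{HR}. Their argument
appears to adapt to the present problem, and that is the shortest earlier
route we know of. It rests on the GCD sum theorem of Dyer and Harman
\cite{DH}, and it too needs a dyadic decomposition, an equidistribution
estimate and a quoted criterion for full measure.

The proof below uses no GCD sum theorem, dyadic decomposition,
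equidistribution estimate or zero-one law. It treats rational, Liouville
and all other shifts alike. The main point is to reduce the numerators with
respect to the \emph{shortest integer vector} for a certain parallelogram.
The troublesome overlaps then correspond to integer points off the line of
that vector, and these are counted by area.

\subsubsection*{A counting statement}

Our second moment estimate has an asymptotically sharp leading constant, so
a few more lines strengthen the divergence part. Let $\|\cdot\|$ denote the
distance to the nearest integer point in the maximum norm.

\begin{theorem}\label{thm:count}
Let $\bgamma\in\RR^2$, and let $\psi:\NN\to[0,1/2]$ satisfy
$\sum_q\psi(q)^2=\infty$. For almost every $\balpha\in[0,1]^2$,
\[
\#\{q\leq N:\ \|q\balpha-\bgamma\|<\psi(q)\}\sim 4\sum_{q\leq N}\psi(q)^2
\qquad(N\to\infty).
\]
\end{theorem}

For monotonic $\psi$ this is contained in \cite{Schmidt64}. We are not
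aware of an earlier proof for general $\psi$ and $\bgamma$.
Theorem~\ref{thm:count} is not needed for Theorem~\ref{thm:main}.

\subsubsection*{Notation}

Constants implied by $\ll$ and $O(\cdot)$ are absolute. Whenever a pair
$q,r\in\NN$ is under discussion, we write
\begin{equation}\label{eq:st}
s=\frac{q}{\gcd(q,r)},\qquad t=\frac{r}{\gcd(q,r)},\qquad H=s+t,
\end{equation}
and call $H$ the \emph{height} of the pair. Thus $\gcd(s,t)=1$ and $tq=sr$.
Once $q$ and $H$ are fixed, any one of $s$, $t$ and $s-t$ determines $r$.

\section{Heuristics and a model problem}

This section explains the idea and its sources. The proofs do not depend on
it.

\paragraph*{A model problem.}
Let $E_q$ be the set of $\balpha$ with $\|q\balpha-\bgamma\|<\psi(q)$, and
suppose that $2\psi$ takes a single small value $w$ on its support. The
standard overlap estimate reads
\[
\lambda(E_q\cap E_r)\ll w^4+\frac{w^2}{H^2}.
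\]
The first term is what independence predicts, and the second matters only
for $H\leq 1/w$. For each $q$, we would like the pairs in this range to
contribute $O(w^2)$ in total. There can be about $H$ values of $r$ at height
$H$, which gives $w^2\sum_{H\leq 1/w}1/H$ and loses a logarithm. The loss
disappears if only $O(1+wH^2)$ of these $r$ produce an overlap at all.

\paragraph*{Points on and off a line.}
If $E_q$ meets $E_r$, then eliminating $\balpha$ produces, for $i=1,2$, an
integer point $(h,n_i)$ with $h=s-t$ in the parallelogram
\[
|h|\leq H,\qquad |h\gamma_i-n_i|\leq wH/2 .
\]
Its area is $2wH^2$, just the size we want. The area bounds the number of
integer points, up to a constant, apart from those on the line through the
shortest vector $(b_i,a_i)$. This line does not depend on $H$. If both
points lie on their respective lines, then $s$ divides $q$, $b_1u_1+a_1$
and $b_2u_2+a_2$, where $\bu$ is the numerator belonging to $q$. So we
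discard the few numerators for which these three integers have a large
common factor.

\paragraph*{Earlier ideas.}
Discarding numerators that share a factor with $q$ is Gallagher's method
\cite{Gallagher}. Schmidt \cite{Schmidt64} adapted such conditions to a
rational approximation of the shift, a device developed in \cite{CT} under
the name of shift-reduced fractions. Bounding the common factor, instead of
requiring it to be $1$, is also an idea of Schmidt
\cite{Schmidt60,Schmidt64}. From \cite{AHR} we take the model problem, the
choice of approximation according to $\psi(q)$ rather than $q$, and the plan
of combining shift reduction with the smallness of $\|(s-t)\bgamma\|$. Kim
\cite{Kim2} reduces only one of the two sets in an overlap, as we do. A
separate fraction for each coordinate, and the divisibility argument that
follows \eqref{eq:det} below, appear in \cite[Section~4.5]{TZ}, where the
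selection of numerators is credited to \cite{AHR,CT,OpenAI}. What we add is
the use of the shortest vector and the resulting count,
Lemma~\ref{lem:neighbours}, which holds at all heights and for all shifts.

\section{Preliminaries}

We work on $\TT^2=\RR^2/\ZZ^2$. Put
\[
E_q=\{\balpha\in\TT^2:\ \|q\balpha-\bgamma\|<\psi(q)\}.
\]
For given $\balpha$ and $q$, only finitely many $\bu$ satisfy
$|q\balpha-\bu-\bgamma|<\psi(q)$, so $W^{\bgamma}(\psi)$ is identified with
$\limsup_qE_q$. Since $\lambda(E_q)\leq4\psi(q)^2$, the first
Borel--Cantelli lemma gives the convergence part of
Theorem~\ref{thm:main}.

For the divergence part we may replace $\psi$ by $\min\{\psi,1/2\}$, as this
does not enlarge $W^{\bgamma}(\psi)$ and the series still diverges.
Denominators with $\psi(q)=0$ contribute nothing, and we omit them from now
on. Thus
\[
w_q:=2\psi(q)\in(0,1].
\]
The set $E_q$ consists of $q^2$ disjoint open squares of side $w_q/q$,
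centered at the points $(\bu+\bgamma)/q$ with $\bu$ taken modulo $q$. In
particular, $\lambda(E_q)=w_q^2$.

\subsection{Shift reduction}

A closed parallelogram $P\subseteq\RR^2$ centered at the origin is the unit
ball of a norm. By a \emph{shortest vector} for $P$ we mean an element of
$\ZZ^2\setminus\{\mathbf 0\}$ of least norm. Its two coordinates are
necessarily coprime.

For each $q$ and $i=1,2$, let
\[
P_{q,i}=\{(x,y)\in\RR^2:\ |x|\leq1,\ |x\gamma_i-y|\leq\psi(q)\},
\qquad \area(P_{q,i})=2w_q,
\]
and choose a shortest vector $(b_i,a_i)$ for $P_{q,i}$. We suppress its
dependence on $q$. Given an integer $K\geq1$, define
\begin{align*}
S_q&=\{\bu\in\ZZ^2:\ \gcd(q,\ b_1u_1+a_1,\ b_2u_2+a_2)\leq K\},\\
E_q'&=\{\balpha\in\TT^2:\ |q\balpha-\bu-\bgamma|<\psi(q)
\text{ for some }\bu\in S_q\}.
\end{align*}
The set $S_q$ is $q\ZZ^2$-periodic, so $E_q'$ is well defined and consists
of some of the squares of $E_q$.

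Few squares are lost. Indeed, let $e\mid q$. If
$b_iu_i+a_i\equiv0\pmod e$ is soluble, then $\gcd(b_i,e)$ divides both $a_i$
and $b_i$, so it equals $1$ and the solution $u_i$ is unique modulo $e$.
Hence the gcd in the definition of $S_q$ equals $e$ for at most a proportion
$1/e^2$ of the classes $\bu$ modulo $q$. As $\sum_{e>K}1/e^2<1/K$, we get
\begin{equation}\label{eq:mass}
\lambda(E_q')\geq\Bigl(1-\frac1K\Bigr)\lambda(E_q).
\end{equation}

\subsection{Reduction to a key lemma}

Both theorems follow from one estimate, which is proved in
Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $K\geq 1$ be an integer, let $\calQ$ be a finite set of denominators,
and put $\Psi=\sum_{q\in\calQ}w_q^2$. Then
\[
\sum_{q,r\in\calQ}\lambda(E_q'\cap E_r')
\leq\Bigl(1+\frac1K\Bigr)^2\Psi^2+352K^3\Psi .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:key}]
Let $F=\sum_{q\in\calQ}\mathbf 1_{E_q'}$. Then $\int F\geq(1-1/K)\Psi$ by
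\eqref{eq:mass}, while Lemma~\ref{lem:key} bounds $\int F^2$. Since $F$
vanishes outside $\bigcup_{q\in\calQ}E_q$, the Cauchy--Schwarz inequality
gives, as in \cite{CE},
\[
\lambda\Bigl(\bigcup_{q\in\calQ}E_q\Bigr)
\geq\frac{(\int F)^2}{\int F^2}
\geq\frac{(1-1/K)^2}{(1+1/K)^2+352K^3/\Psi}
\]
for $K\geq2$ and nonempty $\calQ$. Take $\calQ$ to be the set of
denominators in $[M,N]$ and let $N\to\infty$. Then $\Psi\to\infty$, so
\[
\lambda\Bigl(\bigcup_{q\geq M}E_q\Bigr)\geq\Bigl(\frac{K-1}{K+1}\Bigr)^2 .
\]
The left side does not depend on $K$, so it equals $1$. Intersecting over
$M$ gives $\lambda(\limsup_qE_q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}, given Lemma~\ref{lem:key}]
Let $\calQ$ be the set of denominators up to $N$, write $\Psi=\Psi(N)$, and
put $R_N=\sum_{q\leq N}\mathbf 1_{E_q}$. With $F$ as above, \eqref{eq:mass}
and Lemma~\ref{lem:key} give
\[
\int|R_N-F|\leq\frac{\Psi}{K},\qquad
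\int(F-\Psi)^2=\int F^2-2\Psi\int F+\Psi^2\leq\frac{5\Psi^2}{K}+352K^3\Psi .
\]
For $\Psi\geq1$, the choice $K=\lceil\Psi^{1/4}\rceil$ yields
$\int|R_N-\Psi|\ll\Psi^{7/8}$. Since $w_q\leq1$, we can pick $N_j$ with
$j^9\leq\Psi(N_j)<j^9+1$. Then
\[
\int\sum_{j\geq1}\Bigl|\frac{R_{N_j}}{\Psi(N_j)}-1\Bigr|
\ll\sum_{j\geq1}j^{-9/8}<\infty,
\]
so $R_{N_j}/\Psi(N_j)\to1$ almost everywhere. Both $R_N$ and $\Psi(N)$ are
nondecreasing in $N$, and $\Psi(N_{j+1})/\Psi(N_j)\to1$. Hence
$R_N/\Psi(N)\to1$ almost everywhere.
\end{proof}

\section{Overlap estimates and lattice point bounds}

We bound first the size of an overlap, and then the number of overlaps of a
given height. The notation \eqref{eq:st} is in force throughout.

\subsection{Overlap estimates}

The following estimate is standard; compare \cite[Chapter~3]{Harman}. We
include the proof because we need the leading constant to be $1$.

\begin{lemma}\label{lem:overlap}
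For all denominators $q$ and $r$,
\[
\lambda(E_q\cap E_r)\leq(w_qw_r+\delta)^2,
\qquad\text{where}\quad
\delta=\delta(q,r)=\min\Bigl\{\frac{w_q}{s},\frac{w_r}{t}\Bigr\}.
\]
\end{lemma}

\begin{proof}
The set $E_q\cap E_r$ is a product of two subsets of $\RR/\ZZ$.
Multiplication by $\gcd(q,r)$ preserves Lebesgue measure on $\RR/\ZZ$, so
the $i$th factor has the same measure as
\[
\{x:\|sx-\gamma_i\|<\psi(q)\}\cap\{x:\|tx-\gamma_i\|<\psi(r)\}.
\]
These two sets are the disjoint unions $\bigcup_{u\bmod s}(I+u/s)$ and
$\bigcup_{v\bmod t}(J+v/t)$, where $I$ and $J$ are arcs of lengths
$|I|=w_q/s$ and $|J|=w_r/t$. As $s$ and $t$ are coprime, $v/t-u/s$ runs
exactly once through the multiples of $1/(st)$ modulo $1$. The measure in
question is therefore
\[
\sum_{j\bmod st}\Bigl|I\cap\Bigl(J+\frac{j}{st}\Bigr)\Bigr|
\leq|I|\,\bigl(st|J|+1\bigr)=w_qw_r+\frac{w_q}{s},
\]
because no point lies in more than $st|J|+1$ of the arcs $J+j/(st)$. By
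symmetry it is also at most $w_qw_r+w_r/t$.
\end{proof}

\subsection{Lattice point bounds}

Pick's formula \cite{Pick} states that a nondegenerate convex polygon with
vertices in $\ZZ^2$ has area $A+B/2-1$, where $A$ and $B$ are the numbers of
integer points in its interior and on its boundary. The next lemma, a form
of the planar case of Blichfeldt's classical bound \cite{Blichfeldt},
follows at once.

\begin{lemma}\label{lem:pick}
Let $P$ be a closed parallelogram centered at the origin, let $\bz$ be a
shortest vector for $P$, and let $H>0$. At most $2H^2\area(P)$ integer
points of $HP$ lie off the line $\RR\bz$.
\end{lemma}

\begin{proof}
Suppose that there are $k\geq1$ such points. By the minimality of $\bz$, the
set $HP$ also contains $\mathbf 0$ and $\pm\bz$. These $k+3$ points are not
collinear. Their convex hull lies in $HP$, and by Pick's formula its area is
at least $(k+3)/2-1>k/2$.
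\end{proof}

We now come to the main step.

\begin{lemma}\label{lem:neighbours}
Fix a denominator $q$ and an integer $H\geq2$. There are at most
$K+8w_qH^2$ denominators $r$ such that
\[
w_r\leq w_q,\qquad s+t=H,\qquad E_q'\cap E_r\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Since $s$ determines $r$, at most $K$ of these $r$ have $s\leq K$. Consider
one with $s>K$. Choose $\balpha\in\RR^2$, $\bu\in S_q$ and $\bv\in\ZZ^2$
with
\[
|q\balpha-\bu-\bgamma|<\psi(q),\qquad
|r\balpha-\bv-\bgamma|<\psi(r)\leq\psi(q),
\]
and put $h=s-t$ and $\bn=t\bu-s\bv$. Then $|h|\leq H$, and $tq=sr$ gives
\[
|h\bgamma-\bn|
=\bigl|t(q\balpha-\bu-\bgamma)-s(r\balpha-\bv-\bgamma)\bigr|\leq H\psi(q).
\]
Thus $(h,n_i)\in HP_{q,i}$ for $i=1,2$. Let $(b_i,a_i)$ be the shortest
vectors chosen for $q$. The point $(h,n_i)$ lies on the line $\RR(b_i,a_i)$
exactly when the determinant
\begin{equation}\label{eq:det}
b_in_i-a_ih=t(b_iu_i+a_i)-s(b_iv_i+a_i)
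\end{equation}
vanishes, and in that case $s\mid b_iu_i+a_i$, because $\gcd(s,t)=1$. This
cannot happen for both $i$, since $s\mid q$, $s>K$ and $\bu\in S_q$.

So for some $i$, the number $h$ is the first coordinate of an integer point
of $HP_{q,i}$ off the line $\RR(b_i,a_i)$. By Lemma~\ref{lem:pick}, each $i$
allows at most $4w_qH^2$ values of $h$. Finally, $h$ determines $r$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Call a pair $(q,r)\in\calQ^2$, possibly with $q=r$, \emph{exceptional} if
\[
E_q'\cap E_r'\neq\emptyset\qquad\text{and}\qquad w_qw_r<K\delta(q,r).
\]
By Lemma~\ref{lem:overlap}, every other pair satisfies
$\lambda(E_q'\cap E_r')\leq(1+1/K)^2w_q^2w_r^2$. Together those pairs
contribute at most $(1+1/K)^2\Psi^2$.

Being exceptional is symmetric in $q$ and $r$, so at the cost of a factor
$2$ we need only sum over exceptional pairs with $w_r\leq w_q$. For such a
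pair, $\delta\leq w_q/\max\{s,t\}\leq2w_q/H$, and Lemma~\ref{lem:overlap}
gives
\begin{equation}\label{eq:size}
\lambda(E_q'\cap E_r')\leq(K+1)^2\delta^2\leq\frac{16K^2w_q^2}{H^2}.
\end{equation}

Fix $q$, and let $\nu_q(H)$ be the number of these pairs $(q,r)$ that have
height $H$. Each of them satisfies $w_qw_r<Kw_r/t$, that is, $t<K/w_q$.
Since $t$ determines $r$, this and Lemma~\ref{lem:neighbours} show that
\[
\nu_q(H)\leq\min\Bigl\{K+8w_qH^2,\ \frac{K}{w_q}\Bigr\}.
\]
We use the first bound for $H\leq1/w_q$ and the second for $H>1/w_q$. As
$\sum_{H\geq2}H^{-2}<1$ and $\sum_{H>X}H^{-2}\leq2/X$ for $X\geq1$, we find
\begin{equation}\label{eq:sum}
\sum_{H\geq2}\frac{\nu_q(H)}{H^2}
\leq\sum_{2\leq H\leq1/w_q}\Bigl(\frac{K}{H^2}+8w_q\Bigr)
+\frac{K}{w_q}\sum_{H>1/w_q}\frac1{H^2}
\leq K+8+2K\leq11K .
\end{equation}
By \eqref{eq:size} and \eqref{eq:sum}, the exceptional pairs contribute at
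most
\[
2\sum_{q\in\calQ}16K^2w_q^2\cdot11K=352K^3\Psi .
\]
This proves Lemma~\ref{lem:key}, and with it Theorems~\ref{thm:main}
and~\ref{thm:count}. \qed

\end{document}
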